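\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,times}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lev}{\mathcal L}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We give a short proof of F.~Bertrand's theorem that a $J$-pseudoconvex region in an almost complex manifold of real dimension four has a local peak $J$-plurisubharmonic function at each boundary point of finite D'Angelo type. Our peak function is explicit and weighted homogeneous, so its Levi form has to be computed only for the standard structure. For smooth boundaries the proof needs no plurisubharmonic defining function.
\end{abstract}
\title[Homogeneous peak functions]
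{Homogeneous peak functions at points of finite type in four dimensional almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q60, 32T25, 32T40}
\keywords{Almost complex structure, peak plurisubharmonic function, finite type, nonisotropic dilation}
\maketitle
\tableofcontents

\section*{Introduction}

Peak plurisubharmonic functions confine pseudoholomorphic discs near a boundary point, and this is the usual first step towards estimates of the Kobayashi pseudometric. For pseudoconvex domains of finite type in $\C^2$ they come from the work of E.~Bedford--J.E.~Forn\ae ss \cite{be-fo} and J.E.~Forn\ae ss--N.~Sibony \cite{fo-si}. In almost complex manifolds, S.~Ivashkovich--J.-P.~Rosay \cite{iv-ro} treated strictly pseudoconvex points, and F.~Bertrand \cite{ber} proved the following result. Our purpose is to give a simpler proof of it (see also Theorem \ref{theopeak}).

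\vskip 0.3cm

\noindent{\bf Theorem A}.
{\it Let $(M,J)$ be a smooth almost complex manifold of real dimension four. Let $D=\{\rho<0\}$ be a domain whose defining function $\rho$ is of class $\mathcal C^2$ and $J$-plurisubharmonic near $\overline D$. Then $D$ has a local peak $J$-plurisubharmonic function at every point $p\in\partial D$ of finite D'Angelo type.}

\vskip 0.3cm

The proof in \cite{ber}, the only one we know of, first diagonalizes $J$ by means of two foliations by discs. It then excludes certain mixed terms from the expansion of $\rho$, quotes a bumping lemma from \cite{fo-si}, and estimates each coefficient of the $J$-Levi form of a candidate function.

We replace these steps by homogeneity. In suitable coordinates, the dilations $(z_1,z_2)\mapsto(tz_1,t^kz_2)$ make $J$ converge to the standard structure and $D$ to a model $\{\re z_2+H(z_1)<0\}$. For a function which is homogeneous under these dilations, being negative and strictly plurisubharmonic is an open condition on a compact set. It therefore passes from the model to $(D,J)$. The function we use is
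\begin{equation*}
\varphi=-\re\left(F^{1-\eta}\right)+\eta\left(c|F|+c|z_1|^2|F|^{1-2/k}\right)^{1-\eta},
\qquad F=-z_2-P(z_1),
\end{equation*}
where $P$ is an explicit perturbation of $H$ and $c,\eta$ are small. Beyond the basic properties of discs and of the Levi form, we quote only the existence of pseudoholomorphic discs with a prescribed jet. Unlike the function of \cite{ber}, ours is not differentiable at $p$, which the definition of a peak function does not require.

The plurisubharmonicity of $\rho$ is used in a single line, and so the same proof gives:

\vskip 0.3cm

\noindent{\bf Theorem B}.
{\it Let $D$ be a domain in a smooth almost complex manifold of real dimension four. If $D$ is smoothly bounded and $J$-pseudoconvex near a point $p\in\partial D$ of finite D'Angelo type, then $D$ has a local peak $J$-plurisubharmonic function at $p$.}

\vskip 0.3cm

Such a domain may have no local plurisubharmonic defining function, even in $\C^2$ (see \cite{beh}, \cite{ga-ha}).

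\vskip 0.3cm

Several ideas below are borrowed. Absorbing the higher order terms of $\rho$ in a conical neighborhood of the model goes back to \cite{be-fo} (see the survey of A.~Noell \cite{no}). Nonisotropic dilations of almost complex structures were used by H.~Gaussier--A.~Sukhov \cite{ga-su}, and in \cite{ber} to show that $H$ is subharmonic. An isotropic perturbation argument similar to ours proves E.~Chirka's lemma \cite[Lemma 1.4]{iv-ro}. Proposition \ref{propmodel} is a weak version of the normal form of \cite{ber}, and its last step uses the same disc. Lemma \ref{lembump} is a qualitative form of \cite[Lemma 2.4]{fo-si}. Both are proved here in full. Finally, lowering an exponent to gain strict plurisubharmonicity is familiar from K.~Diederich--J.E.~Forn\ae ss \cite{di-fo}.

\section{Preliminaries}

We write $\zeta=x+iy$ for the variable in $\C$, $z_j=x_j+iy_j$ for the coordinates of $\C^2$, and $\Delta$ for the Laplacian.

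\subsection{Pseudoholomorphic discs}

Almost complex structures are assumed smooth, and $J_{st}$ is the standard one. A {\it $J$-holomorphic disc} is a $\mathcal C^1$ map $u$, from a disc of any radius centered at $0\in\C$ to $(M,J)$, such that
\begin{equation}\label{eqholo}
\frac{\partial u}{\partial y}=J(u)\frac{\partial u}{\partial x}.
\end{equation}
Such a map is smooth by elliptic regularity. It is {\it regular} if $d_0u\neq0$. We need the following standard existence result \cite[Proposition 1.1]{iv-ro}, due to A.~Nijenhuis--W.~Woolf \cite{ni-wo} for $k=1$.

\begin{prop}\label{propjet}
Let $J$ be an almost complex structure near $0\in\C^2$ and let $a_1,\dots,a_k\in\C^2$. There is a $J$-holomorphic disc $u$ such that, for real $x$,
$$u(x)=a_1x+\dots+a_kx^k+O(|x|^{k+1}).$$
\end{prop}

In \cite{iv-ro} the disc has radius one and the $a_j$ are small. To get the form above, apply that statement to $s^ja_j$ with $s>0$ small, and replace $\zeta$ by $\zeta/s$.

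\subsection{The Levi form}

For a real function $f$ of class $\mathcal C^2$, put $d^c_Jf:=-df\circ J$ and
$$\Lev_Jf(z,v):=(dd^c_Jf)_z(v,J(z)v).$$
This {\it Levi form} does not depend on coordinates. In a chart it is a quadratic form in $v$, whose coefficients are polynomials in the $1$-jet of $J$ and the $2$-jet of $f$ at $z$. For $J_{st}$ we drop the subscript, so that
$$\Lev f(z,v)=4\sum_{j,l}\frac{\partial^2f}{\partial z_j\partial\overline z_l}(z)\,v_j\overline v_l.$$

The function $f$ is {\it $J$-plurisubharmonic} if $\Lev_Jf\geq0$. Equivalently, $f\circ u$ is subharmonic for every $J$-holomorphic disc $u$ \cite[Corollary 1.1]{iv-ro}. It is {\it strictly $J$-plurisubharmonic} at $z$ if $\Lev_Jf(z,v)>0$ for all $v\neq0$.

A {\it defining function} of $D=\{\rho<0\}$ is required to satisfy $d\rho\neq0$ on $\partial D$. The domain is {\it $J$-pseudoconvex} if, at each boundary point, $\Lev_J\rho\geq0$ on the complex tangent space $\ker d\rho\cap\ker d^c_J\rho$.

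We shall twice obtain strict positivity from the following elementary fact.

\begin{lem}\label{lempos}
Let $a$ and $b$ be continuous real functions on a compact space. Assume that $a\geq0$, and that $b>0$ wherever $a=0$. Then there is $\gamma>0$ such that $a+\eta b\geq\gamma\eta$ for all small $\eta>0$.
\end{lem}

\begin{proof}
On the compact set $\{b\leq0\}$ the function $a$ has a positive lower bound. Hence $Aa+b>0$ everywhere for some $A>0$. Let $\gamma$ be the minimum of $Aa+b$. For $0<\eta\leq1/A$ we get $a+\eta b\geq\eta(Aa+b)\geq\gamma\eta$.
\end{proof}

\section{Construction of a homogeneous peak function}

In the first two subsections, $M$ has real dimension four and $D=\{\rho<0\}$ has a $\mathcal C^2$ defining function which is $J$-plurisubharmonic near the point $p\in\partial D$.

\subsection{The model at a point of finite type}

We use the notion of type of \cite{ber}.

\begin{defi}
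Let $u$ be a nonconstant $J$-holomorphic disc with $u(0)=p$. Its {\it order of contact} with $\partial D$ is the degree $k$ of the leading Taylor term of $\rho\circ u$. That is,
\begin{equation}\label{eqcontact}
\rho\circ u(\zeta)=H(\zeta)+o(|\zeta|^k),
\end{equation}
where $H\neq0$ is a real homogeneous polynomial of degree $k$ in $\zeta,\overline\zeta$. The point $p$ is of {\it finite D'Angelo type} if every such disc has a finite order of contact, and the quotients of these orders by the multiplicities of the discs at $0$ are bounded.
\end{defi}

Only regular discs will be considered, and the expansions (\ref{eqcontact}) are all that we use about $\rho$ beyond order two.

\begin{prop}\label{propmodel}
Let $p$ be of finite D'Angelo type, and let $k$ be the largest order of contact of a regular disc at $p$. Then $k\geq2$, and there are smooth coordinates centered at $p$ in which
\begin{equation}\label{eqJ}
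J(z_1,0)=J_{st}
\end{equation}
and
\begin{equation}\label{eqrho}
\rho(z)=\re z_2+H(z_1)+o\left(|z_1|^k+|z_2|\right).
\end{equation}
Here $H$ is a real homogeneous polynomial of degree $k$ with $\Delta H\geq0$ and $\Delta H\not\equiv0$.
\end{prop}

\begin{proof}
By Proposition \ref{propjet} some regular disc is tangent to the complex tangent line of $\partial D$ at $p$, so $k\geq2$. Let $u$ be a regular disc with order of contact $k$, and let $H$ be given by (\ref{eqcontact}). Then $d_p\rho$ vanishes on the complex line $d_0u(\C)$. Choose $e\in T_pM$ with $d_p\rho(e)=1$ and $d_p\rho(Je)=0$. Working in any chart, consider the map
$$(z_1,z_2)\longmapsto u(z_1)+x_2\,e+y_2\,J(u(z_1))\,e.$$
Along $\{z_2=0\}$ its differential intertwines $J_{st}$ and $J$. At the origin this differential is invertible, because $e\notin d_0u(\C)$. So the map defines coordinates in which (\ref{eqJ}) holds, $u(\zeta)=(\zeta,0)$ and $d_0\rho=dx_2$. The mean value theorem gives $\rho(z)=\rho(z_1,0)+\re z_2+o(|z_2|)$ as $z\to0$, and (\ref{eqrho}) follows.

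The polynomial $H$ is subharmonic, being the locally uniform limit of the subharmonic functions $t^{-k}\rho(u(t\zeta))$ as $t\to0^+$.

Suppose that $H$ is harmonic, so that $H=\re(a\zeta^k)$ with $a\neq0$. Proposition \ref{propjet} gives a regular disc $w=(w_1,w_2)$ with $w(x)=(x,-ax^k)+O(|x|^{k+1})$ for real $x$. By (\ref{eqholo}) and (\ref{eqJ}),
$$2\frac{\partial w}{\partial\overline\zeta}=i\left(J(w)-J_{st}\right)\frac{\partial w}{\partial x}=O(|w_2|).$$
In particular $w_1=\zeta+O(|\zeta|^2)$. Let $Q$ be the first nonzero homogeneous Taylor term of $w_2$, and let $j$ be its degree. Since $\partial w_2/\partial\overline\zeta=O(|\zeta|^j)$, we have $\partial Q/\partial\overline\zeta=0$. So $Q$ is a nonzero multiple of $\zeta^j$, and restricting to the real axis shows that $Q=-a\zeta^k$. Now (\ref{eqrho}) gives $\rho\circ w=o(|\zeta|^k)$, which contradicts the maximality of $k$.
\end{proof}

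From now on we work in these coordinates. For $t>0$ we set
$$\Lambda_t(z):=(tz_1,t^kz_2),\qquad N(z):=|z_1|^k+|z_2|,\qquad \rho_0(z):=\re z_2+H(z_1),$$
and we pull back $\rho$ and $J$ by $\Lambda_t$:
$$\rho_t:=t^{-k}\rho\circ\Lambda_t,\qquad J_t(z):=\Lambda_t^{-1}J(\Lambda_tz)\Lambda_t.$$
As $t\to0$ we have, on every bounded set,
\begin{equation}\label{eqconv}
\rho_t\to\rho_0\ \text{ uniformly},\qquad J_t\to J_{st}\ \text{ in }\mathcal C^1.
\end{equation}
The first limit restates (\ref{eqrho}). For the second, (\ref{eqJ}) lets us write $J-J_{st}=x_2A+y_2B$ with smooth matrix functions $A$ and $B$. Then
$$J_t(z)-J_{st}=t^k\Lambda_t^{-1}\big(x_2A(\Lambda_tz)+y_2B(\Lambda_tz)\big)\Lambda_t.$$
This is $O(t)$ in $\mathcal C^1$, since $\|t^k\Lambda_t^{-1}\|=1$ and $\|\Lambda_t\|=t$ for $t\leq1$.

\subsection{The peak function}

\begin{defi}
A {\it local peak $J$-plurisubharmonic function} at $p$ is a continuous function on $\overline D\cap U$, for some neighborhood $U$ of $p$, which is $J$-plurisubharmonic on $D\cap U$, vanishes at $p$ and is negative elsewhere.
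\end{defi}

The next statement contains Theorem A.

\begin{theo}\label{theopeak}
Let $p$ be of finite D'Angelo type. There are a neighborhood $U$ of $p$, constants $0<\alpha<1$ and $C>0$, and a function $\varphi$ which is of class $\mathcal C^2$ and strictly $J$-plurisubharmonic near $\overline D\cap U\setminus\{p\}$, such that on this set
\begin{equation}\label{eqpeak}
-CN^\alpha\leq\varphi\leq-C^{-1}N^\alpha.
\end{equation}
In particular $\varphi$, extended by $\varphi(p)=0$, is a local peak $J$-plurisubharmonic function at $p$.
\end{theo}

We construct $\varphi$ in two lemmas, which involve only the polynomial $H$.

\begin{lem}\label{lembump}
There is a real function $P\in\mathcal C^2(\C)$, with $P(t\zeta)=t^kP(\zeta)$ for $t>0$, such that $P<H$ and $\Delta P>0$ on $\C\setminus\{0\}$.
\end{lem}

\begin{proof}
If $k=2$, then $\Delta H$ is a positive constant, and we take $P=H-\varepsilon|\zeta|^2$ with $\varepsilon>0$ small.

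Let $k>2$. In polar coordinates $\Delta H=r^{k-2}h(\theta)$, where $h\geq0$ is a nonzero trigonometric polynomial. So $h$ has finitely many zeros $\theta_j$ modulo $2\pi$. Choose an integer $n\geq3k$ with $\cos n\theta_j\geq1/2$ for all $j$. Such an $n$ exists: the sequence $\nu\mapsto(e^{i\nu\theta_j})_j$ has a convergent subsequence, and we take the difference of two large, distant indices of this subsequence. Put
$$P:=H-\varepsilon r^k(2+\cos n\theta).$$
This function is of class $\mathcal C^2$ because $k>2$, and
$$\Delta P=r^{k-2}(h+\varepsilon b),\qquad b(\theta):=(n^2-k^2)\cos n\theta-2k^2.$$
Since $b(\theta_j)\geq2k^2$, Lemma \ref{lempos} gives $h+\varepsilon b>0$ for small $\varepsilon>0$.
\end{proof}

\begin{lem}\label{lemmodel}
Let $K$ be the compact set $\{N=1,\ \rho_0\leq0\}$. There are an open set $W\supset K$ invariant under all $\Lambda_t$, a number $0<\alpha<1$ and a function $\varphi\in\mathcal C^2(W)$ such that:
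\begin{enumerate}
\item $\varphi\circ\Lambda_t=t^{k\alpha}\varphi$ for all $t>0$,
\item $\varphi<0$ on $K$,
\item $\Lev\varphi(z,v)>0$ for all $z\in K$ and $v\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F:=-z_2-P(z_1)$. On $K$ we have $\re F\geq H-P\geq0$. Moreover $F\neq0$ on $K$, since $\re F=0$ forces $z_1=0$, and then $|F|=|z_2|=1$. Hence $K$ lies in the invariant open set $W:=\{F\notin(-\infty,0]\}$, on which we use the principal branch of $\log F$. Set
$$R:=c\left(|F|+|z_1|^2|F|^{1-2/k}\right),$$
where $c>0$ is so small that $R<|F|$ on $K$. For $0<\eta<1$ and $\alpha:=1-\eta$, define
$$\varphi:=-\re(F^\alpha)+\eta R^\alpha.$$

Both $F$ and $R$ are multiplied by $t^k$ under $\Lambda_t$, which gives (1). On $K$ we have $|\arg F|\leq\pi/2$, so
$$\re(F^\alpha)\geq|F|^\alpha\cos\frac{\pi\alpha}{2}=|F|^\alpha\sin\frac{\pi\eta}{2}\geq\eta|F|^\alpha>\eta R^\alpha.$$
This gives (2).

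We show that (3) holds for small $\eta$. Expanding in $\eta$, we have in the $\mathcal C^2$ norm near $K$
$$\varphi=-\re F+\eta\big(\re(F\log F)+R\big)+O(\eta^2).$$
Thus $\Lev\varphi=a+\eta b+O(\eta^2)$ uniformly on $K\times\{\|v\|=1\}$, where
$$a(z,v):=\Delta P(z_1)|v_1|^2\geq0,\qquad b:=\Lev\big(\re(F\log F)+R\big).$$
By Lemma \ref{lempos} it suffices to check that $b>0$ wherever $a=0$. There are two cases, and in both we use $\Delta|\zeta|^s=s^2|\zeta|^{s-2}$ for $\zeta\neq0$.

\vskip 0.2cm

{\bf Case 1:} $v_1=0$. For fixed $z_1$, the function $F$ is $-z_2$ plus a constant. So $\re(F\log F)$ is harmonic in $z_2$, and $|z_1|^2|F|^{1-2/k}$ is subharmonic in $z_2$. The remaining term $c|F|$ gives
$$b(z,v)\geq c\,|v_2|^2/|F|>0.$$

{\bf Case 2:} $\Delta P(z_1)=0$. Then $z_1=0$ and $|z_2|=1$. Also $k>2$, since $\Delta P$ is a positive constant when $k=2$. Hence the $2$-jet of $P$ vanishes at $0$, and we may replace $F$ by $-z_2$ in computing $b$. Then $\re(F\log F)$ is pluriharmonic, and
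\begin{equation*}
b(z,v)=c\left(|v_2|^2+4|v_1|^2\right)>0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theopeak}]
Let $\varphi$ be given by Lemma \ref{lemmodel}. The compact sets
$$K_\delta:=\{N=1,\ \rho_0\leq\delta\}$$
decrease to $K$ as $\delta\to0^+$. So we can fix $\delta>0$ such that $K_\delta\subset W$ and (2), (3) hold on $K_\delta$. By (\ref{eqconv}) there is $t_0>0$ such that, for $0<t<t_0$,
$$\{N=1,\ \rho_t\leq0\}\subset K_\delta
\qquad\text{and}\qquad
\Lev_{J_t}\varphi(z,v)>0\ \text{ for }z\in K_\delta,\ v\neq0.$$

Let $U:=\{N<t_0^k\}$. Every point of $\overline D\cap U\setminus\{0\}$ can be written $\Lambda_tz$ with $N(z)=1$ and $0<t<t_0$. Then $\rho_t(z)\leq0$, so $z\in K_\delta$. The invariance of the Levi form and the homogeneity of $\varphi$ give, for $v\neq0$,
$$\Lev_J\varphi(\Lambda_tz,\Lambda_tv)=\Lev_{J_t}(\varphi\circ\Lambda_t)(z,v)=t^{k\alpha}\Lev_{J_t}\varphi(z,v)>0.$$
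Finally $\varphi(\Lambda_tz)=N(\Lambda_tz)^\alpha\varphi(z)$, and $\varphi$ lies between two negative constants on $K_\delta$. This proves (\ref{eqpeak}).
\end{proof}

\subsection{Smooth pseudoconvex domains}

\begin{proof}[Proof of Theorem B]
Let $\rho$ be any smooth defining function near $p$. In the argument above, the plurisubharmonicity of $\rho$ served only to prove $\Delta H\geq0$. We derive this inequality from pseudoconvexity by the usual dilation argument, as in \cite{ber}.

The function $(t,z)\mapsto\rho(tz_1,t^kz_2)$ is smooth, and it is $O(|t|^k)$ by (\ref{eqrho}). Hence $\rho_t(z)$ is smooth in $(t,z)$ up to $t=0$, and $\rho_t\to\rho_0$ in $\mathcal C^2$ on bounded sets. Fix $z_1\in\C$ and put $z^0:=(z_1,-H(z_1))$. Since $\rho_0(z^0)=0$ and $\partial\rho_0/\partial x_2=1$, there are points $z^t\to z^0$ with $\rho_t(z^t)=0$. The $J_t$-complex tangent line of $\{\rho_t=0\}$ at $z^t$ converges to the complex tangent line of $\{\rho_0=0\}$ at $z^0$. It therefore contains a vector $v^t$ tending to $v^0:=(1,-2\,\partial H/\partial z_1)$. By pseudoconvexity and (\ref{eqconv}),
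\begin{equation*}
\Delta H(z_1)=\Lev\rho_0(z^0,v^0)=\lim_{t\to0^+}\Lev_{J_t}\rho_t(z^t,v^t)\geq0.\qedhere
\end{equation*}
\end{proof}

\end{document}
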